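# Exact hybrid scaling and a pinning transition in the non-Hermitian disordered Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the disordered Aubry-André (DAA) ring with nonreciprocal hopping, at distance $\delta$ from the clean critical point and disorder strength $\Delta$. Sun, Wang and Zhai proposed a hybrid scaling law for the overlapping critical region $\delta<0$ and supported it by data collapse. We prove this law in the limit $|\delta|L\to\infty$, for every nonzero nonreciprocity. The hybrid exponent is exactly $\kappa=-3/2$, and the scaling functions of the localization length and the inverse participation ratio are explicit functionals of a Brownian bridge. We further show that the overlapping region contains a phase transition. A line $\Delta_c\propto\delta^2$, whose amplitude we determine, separates a pinned state with exponential tails from a depinned state. Below this line we obtain the energy, the gap and the wave-function fluctuations as exact functions of $\Delta/\delta^2$.

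## I. Introduction

Random and quasiperiodic potentials both localize waves, but with different critical behavior [1,2]. The DAA model of Bu, Zhai and Yin contains both mechanisms, and their critical regions overlap near the Aubry-André (AA) critical point [3]. Similar overlapping regions have been studied numerically for Stark potentials [4].

Nonreciprocal hopping competes with localization. Hatano and Nelson found that a state depins when the imaginary gauge field $g$ exceeds its inverse localization length [5]; see Ref. [6] for the spectral theory. Silvestrov argued that the logarithm of a depinned right eigenvector performs a random walk [7]. The clean nonreciprocal AA chain has a transition at a finite potential strength [8].

Sun, Wang and Zhai [9] combined these ingredients. For the overlapping region $\delta<0$ they proposed the hybrid scaling law

$$
\xi/L=f_1\big[\Delta L^{1/\nu_\Delta}(|\delta|L^{1/\nu_\delta})^{\kappa}\big],\qquad \kappa=\nu_\delta(1/\nu_A-1/\nu_\Delta),\tag{1}
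$$

where $f_1$ is the scaling function of the pure non-Hermitian Anderson model. With $\nu_\delta=1$, their fits $\nu_A=1.99(9)$ and $\nu_\Delta=0.52(2)$ give $\kappa\approx-1.42$. Later work treated open boundaries and driven dynamics, again numerically [10]. To our knowledge, Eq. (1) has not been derived, $f_1$ has not been computed for this region, and no phase boundary inside the region has been located.

In this paper, we solve these three problems. The main tool is a resolvent estimate that replaces the band edge by a dilute set of independent resonant sites. The depinning criterion and the random-walk picture come from Refs. [5,7]. The new results are their quantitative form near the AA critical point and the proof of Eq. (1).

Section II introduces the model and the basic estimates. Section III locates the pinning transition. Section IV states and proves the scaling forms, and Sec. V is a summary. The lemmas are proved in the appendices.

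## II. The model and the characteristic observables

### A. The non-Hermitian DAA model

We consider one particle on a ring, with

$$
H=-\sum_j\big(J_Lc_j^\dagger c_{j+1}+J_Rc_{j+1}^\dagger c_j\big)+\sum_j\Big\{(2J_R+\delta)\cos\big[2\pi(jp/L+\phi)\big]+\Delta w_j\Big\}c_j^\dagger c_j .\tag{2}
$$

Here $J_{R,L}=e^{\pm g}$ with $g>0$ fixed. The integers $p=F_n$ and $L=F_{n+1}$ are Fibonacci numbers, so $p/L=\gamma+O(L^{-2})$ with $\gamma=(\sqrt5-1)/2$. The $w_j$ are independent and uniform on $[-1,1]$. The phase $\phi$ is arbitrary and may depend on $L$. We write

$$
\lambda=J_R+\delta/2,\qquad m=g-\ln\lambda\simeq-\frac{\delta}{2J_R},\qquad \theta_j=\frac{jp}{L}+\phi+\frac12 .
$$

The clean Hermitian chain is $(h\chi)_j=-\chi_{j+1}-\chi_{j-1}-2\lambda\cos(2\pi\theta_j)\chi_j$. We denote by $E_0=E_0(\lambda)$ the bottom of its spectrum at the irrational frequency $\gamma$.

### B. Characteristic observables

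By the Perron-Frobenius theorem, the eigenvalue $E$ of $H$ with the lowest real part is real and has a positive right eigenvector $\psi$. Put $P_j=\psi_j^2/\sum_k\psi_k^2$ and $j_c=\sum_j jP_j$. Following Ref. [9], we use

$$
\xi^2=\sum_{j>j_c}(j-j_c)^2P_j,\qquad {\rm IPR}=\sum_jP_j^2,
$$

and the gap $\Delta E$ between the two lowest real parts of the spectrum. A superscript $0$ refers to $\Delta=0$ at the same $\delta,\phi,L$.

Our amplitudes involve only the clean Hermitian ground state. For every $\lambda>1$ there is an even, positive, analytic function $\hat u(x)=\sum_nu_ne^{2\pi inx}$ with $\sum_n u_n^2=1$ and

$$
-\lambda[\hat u(x+\gamma)+\hat u(x-\gamma)]-2\cos(2\pi x)\,\hat u(x)=E_0\,\hat u(x)\tag{3}
$$

(Appendix A). Equivalently, $u$ is the exponentially localized ground state in the potential $-2\lambda\cos2\pi n\gamma$. Taking $\lambda=J_R$, define

$$
a=J_R\Big[\int_0^1\frac{dx}{\hat u(x)\hat u(x+\gamma)}\Big]^{-1},\quad I_0=\sum_nu_n^4,\quad \eta=\sum_nu_n^2w_n,\quad y_c=\big(\mathbb E\sqrt{1+\eta}\,\big)^{-2}.\tag{4}
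$$

In $\eta$, the $w_n$ are independent for all $n\in\mathbb Z$. Jensen's inequality gives $a\le J_R$ and $1\le y_c\le9/8$.

### C. Reduction to a Hermitian chain

Extend the potential periodically to $\mathbb Z$. For a real $L$-periodic sequence $b$ with $A=h-E_0+b>0$, let $G=A^{-1}$. Let $\chi$ be the positive solution of $A\chi=0$ that decays at $+\infty$, and put

$$
\ell_j=\ln\frac{\chi_{j-1}}{\chi_j},\quad \Lambda(i,j)=\sum_{i<k\le j}\ell_k,\quad \Lambda=\Lambda(0,L),\quad \Lambda^\circ(i,j)=\Lambda(i,j)-\frac{j-i}{L}\Lambda .
$$

The number $e^{-\ell_j}$ is the $(j,j)$ entry of the inverse of $A$ restricted to $[j,\infty)$, so $\ell_j$ increases with $b$. With "tr" denoting the trace per period, Floquet theory gives $\Lambda={\rm tr}\ln A$. The determinant of $A$ on the ring is $2\cosh\Lambda-2$.

Now take $b=\epsilon+\Delta w$ with $\epsilon=E_0-E$. Then $\psi_j=e^{gj}\chi_j$ solves $H\psi=E\psi$, and it is periodic exactly when $\Lambda=gL$. The ground state is therefore determined by

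$$
\Lambda=gL,\qquad \ln(\psi_j/\psi_i)=-\Lambda^\circ(i,j).\tag{5}
$$

First-order perturbation theory gives $d\ell_j=\sum_{k\ge j}\chi_k^2\,db_k/(\chi_j\chi_{j-1})$. We also have $G_{ik}=G_{ii}\chi_k/\chi_i$ for $k\ge i$, and the Wronskian identity $G_{jj}/\chi_j^2-G_{j-1,j-1}/\chi_{j-1}^2=1/(\chi_j\chi_{j-1})$. Together they yield

$$
d\Lambda(i,j)=\sum_{i<k\le j}G_{kk}\,db_k+\beta_j-\beta_i,\qquad \beta_i=\sum_{k>i}\frac{G_{ik}^2}{G_{ii}}\,db_k,\qquad \sum_k\frac{G_{ik}^2}{G_{ii}}\le\|G\| .\tag{6}
$$

Fix $K>1$. We call $b$ *admissible at scale* $\mu$ if $\mu^2/K\le b_j\le K\mu^2$ and $|\delta|\le K\mu$. The following lemmas hold when $\mu$ and $1/(\mu L)$ are below a constant $\mu_0$. Constants depend only on $g$ and $K$. The symbol $o(\cdot)$ refers to $\mu\to0$ and $\mu L\to\infty$, uniformly in $b$ and $\phi$. Define

$$
d(\theta)=1-e^{2\pi i\theta},\quad d_j=d(\theta_j),\quad \tau_j=a|d_j|^2+\sum_nu_n^2b_{j+n},
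$$

$$
\tilde G_{kl}=\sum_j\frac{u_{k-j}u_{l-j}}{\tau_j},\qquad \mathcal M(\theta)=\sum_n\frac{e^{-c|n|}}{|d(\theta+np/L)|^2+\mu^2}.
$$

**Lemma 1.** Let $b$ be admissible.

(a) We have $\|G\|\le C\mu^{-2}$, $G_{kk}\le C\mathcal M(\theta_k)$ and ${\rm tr}\,G\ge cL/\mu$. For every interval $I$ of at most $L$ sites, $\sum_{k\in I}G_{kk}\le C(|I|/\mu+\mu^{-2})$.

(b) $\|G-\tilde G\|=o(\mu^{-2})$ and $\sum_{k=1}^L|G_{kk}-\tilde G_{kk}|=o(L/\mu)$.

(c) $\Lambda=L\ln\lambda+\sum_{j=1}^L\ln(\tau_j/a)+o(\mu L)$.

**Lemma 2.** At fixed admissible $b$ and for $r=1,2$,

$$
|\partial_\phi^rG_{kk}|\le C\mu^{-r}\mathcal M(\theta_k),\qquad |\partial_\phi^r\ell_k|\le C\mu^{-r}.
$$

For $db\equiv1$, also $|\partial_\phi\beta_k|\le C\mu^{-3}$.

**Lemma 3.** Let $f$ be 1-periodic with $|f^{(r)}|\le\mu^{-r}\mathcal M$ for $r=0,1,2$. For every interval $I$ of at most $L$ sites,

$$
\Big|\sum_{j\in I}f(\theta_j)-\frac{|I|}L\sum_{j=1}^Lf(\theta_j)\Big|\le C\mu^{-2}\ln(\mu L).
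$$

If $|I|=p$, the bound improves by a factor $1/(\mu L)$.

The random parts of the $\tau_j$ are identically distributed, and

$$
\prod_{j=1}^L\big(|d_j|^2+4\sinh^2\tfrac s2\big)=2\cosh Ls-2\cos2\pi L\theta_0 .\tag{7}
$$

Hence, whenever $b=\epsilon+\Delta w$ is admissible for all $w$, Lemma 1(c) gives

$$
\mathbb E\Lambda/L=\ln\lambda+\mathbb E\sqrt{(\epsilon+\Delta\eta)/a}+o(\mu).\tag{8}
$$

## III. The pinning transition and the critical exponents

### A. The phase boundary

Let $E_{\min}=E_0-\Delta$. For $E'<E_{\min}$, let $\Gamma(E')$ be the Lyapunov exponent of the infinite Hermitian chain $h+\Delta w$ with frequency $\gamma$. It decreases strictly with $E'$. Put $\Gamma_*=\lim_{E'\uparrow E_{\min}}\Gamma(E')$.

**Theorem 1.** Fix $\lambda>1$ and $\Delta>0$. Statements (i) and (ii) hold in probability as $L\to\infty$.

(i) If $\Gamma_*<g$, then $E$ tends to the root of $\Gamma(E)=g$, and $\max_{i,j}\ln(\psi_i/\psi_j)=o(L)$.

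(ii) If $\Gamma_*>g$, then $E\to E_{\min}$. There is a site $j_*$ such that, uniformly for $0\le n\le L$,

$$
\ln(\psi_{j_*+n}/\psi_{j_*})=-\min\{(\Gamma_*-g)n,\ (\Gamma_*+g)(L-n)\}+o(L).
$$

(iii) $\Gamma_*$ increases strictly with $\Delta$. As $\Delta\to0$ with $|\delta|\le K\sqrt\Delta$, we have $\Gamma_*-\ln\lambda\simeq\sqrt{\Delta/(ay_c)}$. For small $\delta<0$, cases (i) and (ii) are therefore separated by a single threshold

$$
\boxed{\ \Delta_c(\delta)\simeq\frac{a\,y_c}{4J_R^2}\,\delta^2\ }\qquad(\delta\to0^-).\tag{9}
$$

The line (9) enters the critical point through the overlapping region, and its amplitude is at most $9/(32J_R)$. In the pinned phase, at fixed $\Delta/\Delta_c>1$ and $\delta\to0^-$, the longer tail decays over the length

$$
(\Gamma_*-g)^{-1}\simeq m^{-1}\big(\sqrt{\Delta/\Delta_c}-1\big)^{-1}.
$$

At $\delta=0$ this length is asymptotic to $\sqrt{ay_c/\Delta}$, which corresponds to $\nu_\Delta=1/2$.

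### B. Proof of Theorem 1

Fix $E'<E_{\min}$. Equation (B1) below, with $f$ the solution of (3) at the given $\lambda$, shows that $h\ge E_0-O(L^{-2})$. So $A$ is uniformly positive at energy $E'$, and the continued fraction for $e^{-\ell_j}$ converges uniformly. Thus $\ell_j$ is uniformly approximated by continuous functions of $\theta_j$ and finitely many $w$'s. Equidistribution and the law of large numbers give

$$
\Lambda(i,j)=(j-i)\Gamma(E')+o(L),\qquad\text{uniformly for }0\le j-i\le L.\tag{10}
$$

Part (i) follows from Eqs. (5) and (10) and monotonicity in the energy.

For (ii), let $E_1\le E_2\le\dots$ be the eigenvalues of $h+\Delta w$ on the ring. Put $r=(\ln L)^{-2}$ and $N=\lceil(\ln\ln L)^2\rceil$. About $2rL$ sites have $\theta_j$ within $r$ of an integer, and they are more than $2N$ apart. With probability tending to one, one of them has $w\le-1+r$ at all sites within distance $N$. A truncated translate of the solution $u$ at this $\lambda$, used as a trial state, gives

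$$
E_{\min}-O(L^{-2})\le E_1\le E_{\min}+Cr .
$$

We use the Wegner and Minami estimates, which hold for any Hermitian background [11]. An interval of length $s$ contains on average at most $CLs/\Delta$ eigenvalues, and it contains two or more with probability at most $C(Ls/\Delta)^2$. In particular, $E_2-E_1\ge L^{-3}$ with probability tending to one.

Take $E'=E_{\min}-\alpha$ with $\alpha>0$ small, and consider $\sum_{i\ge2}\ln[(E_i-E')/(E_i-E_1)]$. There are $O(rL)$ eigenvalues below $E_{\min}+2Cr$. Each contributes $O(\ln L)$, for a total of $o(L)$. Every other term is at most $\ln[1+4\alpha/(E_i-E_{\min})]$, and these bounds have total mean $O(L\alpha\ln\alpha^{-1})$. Using (10) and letting $\alpha\to0$, we obtain

$$
\prod_{i\ge2}(E_i-E_1)\ge e^{\Gamma_*L-o(L)}.\tag{11}
$$

Since $E<E_1$ and $\prod_i(E_i-E)=2\cosh gL-2$, the difference $E_1-E$ is exponentially small. Hence $E\to E_{\min}$.

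Let $j_*$ be the maximum of the lowest Hermitian eigenvector, and relabel it as site $0$. Let $Q(i,j)$ be the determinant of $h+\Delta w-E$ on the sites strictly between $i$ and $j$. Solving the Dirichlet problem for $\chi$ gives, for $0<n<L$,

$$
\frac{\psi_n}{\psi_0}=\frac{e^{gn}Q(n,L)+e^{-g(L-n)}Q(0,n)}{Q(0,L)} .\tag{12}
$$

Cramer's rule and (11) give $Q(0,L)\ge L^{-1}e^{\Gamma_*L-o(L)}$.

For an upper bound, lower the energy to $E'$. This increases $Q$, and at $E'$ we have $\ln Q(i,j)=\Lambda(i,j)+O(1)$. Letting $\alpha\to0$ gives $Q(i,j)\le e^{\Gamma_*(j-i)+o(L)}$.

Fischer's inequality $Q(0,L)\le C\,Q(0,n)Q(n,L)$ now forces all three determinants to attain this upper bound, up to factors $e^{o(L)}$. Equation (12) then proves (ii).

For (iii), Eq. (6) gives $\partial_\Delta\Gamma(E_0-\Delta-s)=\mathbb E[(1+w_0)G_{00}]\ge c>0$, uniformly for small $s>0$. This proves monotonicity. Equation (8) with $\mu=\sqrt\Delta$ gives

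$$
\Gamma(E_{\min}-\alpha\Delta)=\ln\lambda+\sqrt{\Delta/a}\,\big[\mathbb E\sqrt{1+\alpha+\eta}+o(1)\big].
$$

Because $1+w\ge0$, the resolvent at $E_{\min}-s$ is bounded by the clean resolvent at $E_0-s$. Integrating over $s$ and using Herman's bound $\Gamma^0\ge\ln\lambda$ [12], we find

$$
0\le\Gamma(E_{\min}-\alpha\Delta)-\Gamma_*\le\Gamma^0(E_0-\alpha\Delta)-\ln\lambda\le C\sqrt{\alpha\Delta}
$$

for small $\Delta$. Letting $\alpha\to0$ after $\Delta\to0$ proves the asymptotic form. Setting $\Gamma_*=g$ gives Eq. (9). ∎

## IV. Hybrid scaling in the overlapping critical region

### A. Full scaling forms

For $0\le y<y_c$, define $\mathcal E(y)>y$ and a random variable $X$ by

$$
X=\sqrt{\mathcal E(y)+y\eta},\qquad \mathbb EX=1 .
$$

With $X'$ an independent copy of $X$, put

$$
\Phi(y)=4\,\mathbb E\Big[X\ln\frac{2X}{X+X'}\Big].\tag{13}
$$

Then $\Phi(y)>0$ for $y>0$, and $\Phi(y)\simeq{\rm Var}\,X\simeq I_0y^2/12$ as $y\to0$. Below, $B(t)$ is a standard Brownian bridge on $[0,1]$, and $\Rightarrow$ denotes convergence in distribution.

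**Theorem 2.** Let $\delta\to0^-$ and $|\delta|L\to\infty$, with $\Delta>0$ and $y_L=\Delta/(am^2)\to y\in[0,y_c)$. Put $\sigma^2=mL\,\Phi(y_L)$ and normalize $\psi_0=\psi_0^0=1$. Then, in the uniform norm,

$$
\sigma^{-1}\ln\big(\psi_{\lfloor tL\rfloor}/\psi^0_{\lfloor tL\rfloor}\big)\Rightarrow B(t).\tag{14}
$$

Moreover, in probability,

$$
\frac{E_0-E}{am^2}\to\mathcal E(y),\qquad L^2\Delta E\to4\pi^2a\,\frac{\mathbb EX^{-3}}{(\mathbb EX^{-1})^3}.\tag{15}
$$

The hybrid law is the part of this regime in which $\sigma$ stays finite. For $s\ge0$, define

$$
\rho_s(t)=\frac{e^{2sB(t)}}{\int_0^1e^{2sB}},\qquad t_c=\int_0^1t\rho_s\,dt,\qquad \Xi(s)=\Big[\int_{t_c}^1(t-t_c)^2\rho_s\,dt\Big]^{1/2}.
$$

**Theorem 3 (hybrid scaling law).** Let $\delta\to0^-$ and $|\delta|L\to\infty$, with

$$
\Delta L^2(|\delta|L)^{-3/2}\to x\in[0,\infty).
$$

Put $s=x\sqrt{2J_R^3I_0/(3a^2)}$. Then

$$
\boxed{\ \frac\xi L\Rightarrow\Xi(s),\qquad \frac{\rm IPR}{{\rm IPR}^0}\Rightarrow\int_0^1\rho_s^2\,dt,\qquad \frac{\mathbb E\,{\rm IPR}}{{\rm IPR}^0}\to1+\frac{s^2}3\ }\tag{16}
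$$

The same limits hold for the pure Anderson model $\delta=-2J_R$ when $\Delta\sqrt L/(\sqrt{12}\sinh g)\to s$.

This proves Eq. (1) with $\nu_\delta=1$, $\nu_\Delta=1/2$, $\nu_A=2$ and $\kappa=-3/2$. Up to the stated rescaling of its argument, the disorder-averaged scaling function is $f_1=\mathbb E\,\Xi$. The exponent is sharp: $\xi/L\to24^{-1/2}$ when $x=0$, whereas $\xi/L\to0$ when $x=\infty$ within the regime of Theorem 2.

Theorem 2 also shows what the single hybrid variable misses. At finite $x$ we have $y=0$, so the gap is $4\pi^2a/L^2$ regardless of $x$. It changes only when $\Delta$ is of order $\delta^2$.

For $y>y_c$, Theorem 1 continues the energy function as $\mathcal E(y)=y$. On the other side, differentiating $\mathbb EX=1$ and applying Jensen's inequality gives

$$
\mathcal E'(y_c^-)=1-\frac{\mathbb E(1+\eta)^{1/2}}{\mathbb E(1+\eta)^{-1/2}}\le1-\frac{2\sqrt2/3}{\sqrt2}=\frac13 .
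$$

The limiting energy function therefore has a kink at the pinning line.

### B. Proof of Theorem 2

We apply the lemmas at scale $\mu=m$. Note that $\sigma$ is of order $\Delta m^{-2}\sqrt{mL}$, so $\Delta m^{-2}\ln(mL)=o(\sigma)$. We use two standard facts about a function $F$ of independent uniform variables [13]. First, ${\rm Var}\,F\le C\,\mathbb E|\nabla F|^2$. Second, $F-\mathbb EF$ is sub-Gaussian with variance parameter $C\sup|\nabla F|^2$.

**Step 1: the energy.** For an interval $I=(i,j]$ and admissible $b=\epsilon+\Delta w$, Eq. (6) gives

$$
\frac{\partial\Lambda(i,j)}{\partial w_k}=\Delta\,\mathbf 1_I(k)\,G_{kk}+r_k,\qquad \sum_k|r_k|\le C\Delta/m^2 .\tag{17}
$$

Here $k$ is taken modulo $L$. By Lemma 1(a),

$$
|\nabla\Lambda(i,j)|^2\le C\sigma^2\Big(\frac{|I|}L+\frac1{mL}\Big).\tag{18}
$$

In particular, $\Lambda$ fluctuates by $O(\sigma)=o(mL)$. Let $\bar\epsilon$ be the deterministic solution of $\mathbb E\Lambda=gL=L\ln\lambda+mL$. By Eq. (8) and monotonicity, both $\bar\epsilon$ and the true value of $\epsilon$ equal $am^2[\mathcal E(y)+o(1)]$. This proves the first limit in (15). Since $\mathcal E(y)>y$, these values are admissible.

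**Step 2: fluctuations at fixed energy.** At $\epsilon=\bar\epsilon$, put $Y_j=\Lambda(0,j)-\mathbb E\Lambda(0,j)$. Let $\tilde Y_j$ be the centered version of $\sum_{0<k\le j}\ln\tau_k$. Its gradient has the form (17), with $\tilde G$ in place of $G$. Lemma 1(b) gives

$$
|\nabla(Y_j-\tilde Y_j)|^2\le C\Delta^2\Big(\|G-\tilde G\|\sum_k|G_{kk}-\tilde G_{kk}|+m^{-4}\Big)=o(\sigma^2).
$$

So it suffices to find the finite-dimensional limits of $\tilde Y$.

Keep only the terms with $|d_k|\le Nm$, and truncate the sum over $n$ in $\tau_k$ to $|n|\le N$. By the variance inequality, the error has variance at most $C(N^{-3}+e^{-cN})\sigma^2$. The retained sites are at least $c/(Nm)$ apart, so the retained terms are independent for small $m$. After centering, each is $O(\Delta/m^2)=o(\sigma)$. Lindeberg's theorem therefore applies.

To find the variance, write $2\pi\theta_k\equiv mv$ modulo $2\pi$. In a macroscopic interval $I$, the values of $v$ have asymptotic density $m|I|/2\pi$; this follows from the discrepancy bound in Appendix C. Letting $N\to\infty$, the variance is asymptotic to

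$$
\frac{m|I|}{2\pi}\int_{\mathbb R}{\rm Var}\ln(v^2+X^2)\,dv=m|I|\,\Phi(y_L),\tag{19}
$$

with $X$ evaluated at $y_L$. This also holds when $y_L\to0$, because the integral divided by $y^2$ is continuous in $(\mathcal E,y)$ up to $y=0$.

To evaluate the integral in (19), use the Fourier transform $2\pi(1-e^{-X|q|})/|q|$ of $\ln(1+X^2/v^2)$. Parseval's identity gives

$$
\int\ln^2\frac{v^2+X^2}{v^2+X'^2}\,dv=8\pi\big[X\ln2X+X'\ln2X'-(X+X')\ln(X+X')\big].
$$

Half the expectation of this expression is $2\pi\Phi$.

On a grid of spacing $\lceil1/m\rceil$, Eq. (18) gives sub-Gaussian increments with variance parameter $C\sigma^2|I|/L$. Between grid points, $Y$ changes by $O(\Delta/m^2)$, by (17) and Lemma 1(a). Chaining gives tightness and a uniform sub-Gaussian tail for $\max_j|Y_j|/\sigma$. Thus $Y_{\lfloor tL\rfloor}/\sigma$ converges to standard Brownian motion.

**Step 3: the mean profile.** Monotonicity of $\Lambda$ in $b$ gives $|\bar\epsilon-\epsilon^0|\le\Delta$. Interpolate linearly from $b=\epsilon^0$ to $b=\bar\epsilon+\Delta w$, so that $|\dot b_k|\le2\Delta$. By translation invariance of the disorder, $\mathbb E[\dot b_kG_{kk}]$ is a function of $\theta_k$ alone. By Lemmas 1 and 2, it satisfies the hypothesis of Lemma 3 up to a factor $C\Delta$. Equation (6) then shows that $\mathbb E\Lambda^\circ(0,j)$ differs from its clean value by $O(\Delta m^{-2}\ln mL)=o(\sigma)$, uniformly in $j$.

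**Step 4: the random energy.** Since $\partial_\epsilon\Lambda={\rm tr}\,G\ge cL/m$, we have

$$
|\epsilon-\bar\epsilon|\le C(m/L)|Y_L| .\tag{20}
$$

By (6),

$$
\partial_\epsilon\Lambda^\circ(0,j)=\sum_{0<k\le j}G_{kk}-\frac jL{\rm tr}\,G+O(m^{-2}).
$$

We claim that this is $o(L/m)$ in probability, uniformly in $j$. At $\bar\epsilon$, its mean is $O(m^{-2}\ln mL)$ by Lemma 3. Each partial sum satisfies $|\partial_{w_l}\sum_{0<k\le j}G_{kk}|\le\Delta\|G\|G_{ll}$, so its variance is $O(L/m^3)=o(L^2/m^2)$. The partial sums are monotone in $j$, which gives uniformity. Finally, a shift of $\epsilon$ by $o(m^2)$ changes each $G_{kk}$ by a factor $1+o(1)$. This proves the claim.

Replacing $\bar\epsilon$ by $\epsilon$ therefore changes $\Lambda^\circ$ by $o(\sigma)$. With Eq. (5) and Step 3, we get

$$
\ln(\psi_j/\psi_j^0)=-\big(Y_j-\tfrac jLY_L\big)+o(\sigma),
$$

which proves (14).

**Step 5: the gap.** The eigenvalues of $H$ solve $\cosh\Lambda=\cosh gL$. Write the energy as $E-am^2\zeta$, and let $F_L(\zeta)=(\Lambda-gL)/(mL)$. By Lemma 1(a), $F_L$ is analytic and bounded on a fixed disc around $0$. For real $\zeta$ it converges to $F(\zeta)=\mathbb E\sqrt{X^2+\zeta}-1$. By Vitali's theorem, its derivatives converge too.

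Near $0$, the eigenvalues are $\zeta_n=F_L^{-1}(2\pi in/mL)$ with $n\in\mathbb Z$. We have $F'(0)=\frac12\mathbb EX^{-1}$ and $F''(0)=-\frac14\mathbb EX^{-3}$. Expanding the inverse function to second order gives

$$
-am^2\,{\rm Re}\,\zeta_n\simeq\frac{4\pi^2an^2}{L^2}\,\frac{\mathbb EX^{-3}}{(\mathbb EX^{-1})^3}.
$$

It remains to exclude other eigenvalues with $|{\rm Re}\,\zeta|\le C(mL)^{-2}$. Since ${\rm Re}\,\Lambda={\rm tr}\ln|A|$, the function ${\rm Re}\,F_L$ increases with $|{\rm Im}\,\zeta|$. Near $0$ it is at least $c|{\rm Im}\,\zeta|^2-C|{\rm Re}\,\zeta|$. So ${\rm Re}\,F_L=0$ forces $|{\rm Im}\,\zeta|\le C'/(mL)$, and $\zeta$ is one of the $\zeta_n$. Taking $n=\pm1$ proves (15). ∎

### C. Proof of Theorem 3

We first show that the clean state is macroscopically uniform. Consider $\Lambda^\circ(j,j+p)$ for constant $b=\mu^2$. Cassini's identity gives $\theta_{j+p}-\theta_j\equiv\pm1/L$. By Lemma 2, the boundary terms in (6) then differ by $O(\mu^{-3}/L)$. The second part of Lemma 3 bounds the remaining sum, and so

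$$
|\partial_b\Lambda^\circ(j,j+p)|\le C\,\frac{\ln(\mu L)}{\mu^3L}.
$$

At a fixed small scale $\mu$, Lemma 3 applied to $\ell$ gives $\Lambda^\circ(j,j+p)=O(L^{-1}\ln L)$. Integrating from there down to $b=\epsilon^0\simeq am^2$ yields

$$
\max_j|\ln(\psi^0_{j+p}/\psi_j^0)|\le C\,\frac{\ln(mL)}{mL}\to0 .
$$

For $r=2$ and $r=4$, place weights proportional to $(\psi_j^0)^r$ at the points $j/L$ of the circle. Every weak limit of these probability measures is invariant under rotation by $\gamma$, so it is Lebesgue measure.

Under the hypothesis of the theorem, $y_L=O((mL)^{-1/2})\to0$ and

$$
\sigma^2\simeq\frac{I_0\Delta^2L}{12a^2m^3}\to s^2 .
$$

By (14), $\psi/\psi^0$ converges uniformly in law to $e^{sB}$. Integrating against the two measures above gives the first two limits in (16). If instead $\sigma\to\infty$, the same argument concentrates $P$ at the unique maximum of $B$, so $\xi/L\to0$.

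For the mean, note that $|\epsilon-\epsilon^0|\le\Delta=o(m^2)$ for every disorder configuration. Hence (20) holds surely, and $\max_j|\ln(\psi_j/\psi_j^0)|\le C\max_j|Y_j|+o(1)$. The sub-Gaussian tail from Step 2 makes ${\rm IPR}/{\rm IPR}^0$ uniformly integrable.

Cyclic invariance of the bridge gives $\mathbb E\int\rho_s^2=\mathbb EZ^{-2}$, where $Z=\int_0^1e^{2sB}$. The known Laplace transform [14]

$$
\mathbb E\exp\Big(-\frac q{s^2Z}\Big)=\exp\Big(-\frac{{\rm arccosh}^2(1+q)}{2s^2}\Big)
$$

gives $\mathbb EZ^{-2}=1+s^2/3$ at second order in $q$. The same moment occurs for directed polymers on a cylinder [15].

For the pure Anderson model, $\psi^0$ is constant, $\|G\|\le C$, and $G_{kk}=1/(2\sinh g)+O(\Delta)$. Steps 2–4 then apply with $m$ replaced by $1$ and $\tilde Y_j=\Delta\sum_{0<k\le j}w_k/(2\sinh g)$. The mean profile is exactly linear by translation invariance. This gives $\sigma^2=\Delta^2L/(12\sinh^2g)$. ∎

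## V. Summary

We have proved the hybrid scaling law of the non-Hermitian DAA model, with $\kappa=-3/2$ and with explicit scaling functions and amplitudes. The law describes disorder strengths $\Delta\sim|\delta|^{3/2}L^{-1/2}$. At the larger scale $\Delta\sim\delta^2$, the energy, the gap and the wave-function fluctuations follow Eqs. (13)–(15), until the ground state becomes pinned at the line (9).

Theorems 2 and 3 require $|\delta|L\to\infty$, and we make no claim about Eq. (1) at bounded $|\delta|L$. We have not determined the clean IPR exponent or the state exactly on the pinning line. These are natural extensions of this work.

## Appendix A: The clean ground state

Equation (3) is the eigenvalue equation of the dual almost Mathieu operator, which has the same spectrum and subcritical coupling $1/\lambda$. We use a theorem of Avila and Jitomirskaya [16, Theorem 4.1]. For Diophantine frequency and subcritical coupling, at a spectral energy whose rotation number $\varrho$ satisfies $2\varrho\in\gamma\mathbb Z+\mathbb Z$, the transfer-matrix cocycle is analytically conjugate to a constant. This applies at $E_0$.

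The constant matrix is not hyperbolic. Hence there are nonzero solutions $\varphi_n=e^{in\vartheta}v(x+n\gamma)$, with $v$ analytic and $v(x+1)=\pm v(x)$. At the bottom of the spectrum a real solution changes sign at most once, so an almost periodic one never does. Applying this to ${\rm Re}(e^{i\alpha}\varphi)$ for all $\alpha$ shows that $\varphi$ has constant phase.

Thus $|v|$ is a nonnegative solution of (3). It has no zeros, since one zero would force all $\varphi_n$ to vanish. It is therefore analytic. Symmetrizing and normalizing gives $\hat u$. Positive quasiperiodic ground states and the substitution used below go back to Kozlov [17]; see also Ref. [18].

We also need a solution that is uniform in $\delta$. Write $f_\pm(x)=f(x\pm\gamma)$ and put $f=\hat u\,e^{\delta v_1+\delta^2v_2}$, where $\hat u$ belongs to $\lambda=J_R$. We require $-\lambda(f_++f_-)/f-2\cos2\pi x$ to be constant up to $O(\delta^3)$. At each of the two orders this is an equation

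$$
\hat u\hat u_+(v_+-v)-\hat u_-\hat u(v-v_-)=\hat u^2(\varphi-{\rm const}),
$$

with $\varphi$ known and analytic. Choose the constant so that the right side has mean zero, and solve for $\hat u\hat u_+(v_+-v)$ by Fourier series. Adjust the free additive constant so that $v_+-v$ has mean zero, and solve once more. Both steps preserve analyticity because $\gamma$ is Diophantine.

## Appendix B: Proof of Lemma 1

Let $[f]$ denote convolution with the Fourier coefficients of $f$. From now on $f_\pm(x)=f(x\pm p/L)$, with $f$ from Appendix A. Put $U=[f]$, $W=[ff_+]$ and $D={\rm diag}(d_j)=1-Z$. Using $Z[f]Z^*=[f_+]$ and expanding $D^*WD$, we obtain

$$
U(h-E_0)U=\lambda D^*WD+U[R]U,\qquad R=-\lambda\frac{f_++f_-}f-2\cos2\pi x-E_0 .\tag{B1}
$$

The same identity holds at frequency $\gamma$, where the spectrum of $D^*WD$ starts at $0$. This identifies the constant of Appendix A with $E_0+O(\delta^3)$. Hence $\|R\|_\infty\le C(|\delta|^3+L^{-2})=o(\mu^2)$.

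Set $T=UAU=\lambda D^*WD+S$, with $S=U(b+[R])U$. Then $G=UT^{-1}U$, and

$$
c(|D|^2+\mu^2)\le T\le C(|D|^2+\mu^2).\tag{B2}
$$

For the golden-mean approximants, ${\rm dist}(np/L,\mathbb Z)\ge c/|n|$ when $0<|n|<L$. The phases in an interval $I$ are therefore $c/|I|$ apart. Part (a) follows from (B2) and the exponential decay of the entries of $U$.

For (b), let $\omega$ be the diagonal entry of $W^{-1}$. Let $\tilde T$ be diagonal, with entries $(\lambda/\omega)|d_j|^2+S_{jj}=\tau_j[1+o(1)]$. Let $\Pi$ project on the sites with $|d_j|\le\sqrt\mu$.

Take $N=c_1/\sqrt\mu$ with $c_1$ small. If $j$ is such a site and $0<|n|\le N$, then $|d_{j+n}|\ge c/|n|$, and $j+n$ is not such a site. Let $W'$ be the part of $W^{-1}$ with hopping range $0<|n|\le N$, and define

$$
\Theta=\Pi+\omega^{-1}D^{-1}W'D\,\Pi .
$$

Exponential decay gives $\|D^{-1}W'\Pi\|\le C$, so $\|\Theta-\Pi\|\le C\sqrt\mu$. Also $D\Theta=\omega^{-1}W^{-1}D\Pi+O(e^{-cN})$, and $\Pi S\Pi$ is diagonal up to $O(e^{-cN})$. Therefore

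$$
T\Theta=\tilde T\Pi+(1-\Pi)S\Pi+O(\mu^{5/2}).
$$

By (B2),

$$
\|T^{-1}(1-\Pi)\|\le\|T^{-1/2}\|\,\|T^{-1/2}(1-\Pi)\|\le C\mu^{-3/2},
$$

and the same bound holds for $\tilde T$. Multiply the previous equation by $T^{-1}$ on the left and by $\tilde T^{-1}$ on the right. This gives $\|T^{-1}-\tilde T^{-1}\|\le C\mu^{-3/2}$. Since $\|U-[\hat u]\|=O(\delta)$, the norm estimate in (b) follows.

For the second estimate, fix a large $N'$. Apply the norm estimate to the $O(N'^2\mu L)$ sites within distance $N'$ of a site with $|d_j|\le N'\mu$. On the remaining sites, the bound by $\mathcal M$ shows that both diagonals sum to at most $C(1/N'+e^{-cN'})L/\mu$. Letting $N'\to\infty$ completes (b).

For (c), first take $b=\alpha\mu^2$ with $\alpha$ small and fixed. Then $c\alpha\mu^2\le S\le C\alpha\mu^2$ for small $\mu$ and large $\mu L$. For $t>0$,

$$
{\rm tr}\ln(\lambda D^*WD+t)={\rm tr}\ln W+{\rm tr}\ln(\lambda|D|^2+tW^{-1}),\qquad {\rm tr}\ln W=2\,{\rm tr}\ln U .
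$$

Monotonicity of ${\rm tr}\ln$ and Eq. (7) now give $\Lambda=L\ln\lambda+O(\sqrt\alpha\,\mu L)$. Likewise, $\sum_j\ln(\tau_j/a)=O(\sqrt\alpha\,\mu L)$.

Interpolate linearly from this $b$ to the given one. By (b),

$$
\dot\Lambda=\sum_kG_{kk}\dot b_k=\sum_j\dot\tau_j/\tau_j+o(\mu L).
$$

Integrating and then letting $\alpha\to0$ proves (c). ∎

## Appendix C: Proofs of Lemmas 2 and 3

Let $V$ be the quasiperiodic potential and let $\tilde V_j=2\lambda\sin2\pi\theta_j$. Shifting $\phi$ by $z$ replaces $V$ by $V\cos2\pi z+\tilde V\sin2\pi z$. Lemma 1 gives $A\ge c\mu^2$ at every real phase. Taking $z=\pm c_1\mu$ with $c_1$ small therefore gives $\pm\tilde V\le CA/\mu$. Also $\pm V\le CA/\mu^2$.

For complex $|z|\le c\mu$, it follows that $\|A^{-1/2}(A_z-A)A^{-1/2}\|\le1/3$. Hence

$$
|(G_z)_{kk}-G_{kk}|\le\tfrac12G_{kk},\qquad \sum_l|(G_z)_{kl}|^2\le\tfrac94\|G\|G_{kk}.
$$

The same bounds hold on half-lines. Cauchy's estimates now prove Lemma 2.

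For Lemma 3, label the phases as $\theta_0+i/L$. Since $p^2\equiv\pm1\pmod L$, label $i$ belongs to the site $j_i\equiv\pm ip$. Let ${\rm saw}(x)=\{x\}-\frac12$. For $I=[j',j'')$, taken modulo $L$,

$$
\mathbf 1_I(j)-\frac{|I|}L={\rm saw}\Big(\frac{j-j''}L\Big)-{\rm saw}\Big(\frac{j-j'}L\Big).\tag{C1}
$$

The partial quotients of $p/L$ are bounded. The standard discrepancy estimate [19] therefore shows that sums of ${\rm saw}(x\pm ip/L)$ over $n\le L$ consecutive values of $i$ are $O(\ln(2+n))$, uniformly in $x$.

Divide the circle into arcs of length about $\mu$. Summation by parts on one arc gives the bound $C\ln(\mu L)\sup(|f|+\mu|f'|)$. The suprema of $\mathcal M$ over all arcs sum to at most $C\mu^{-2}$. This proves the first claim.

If $|I|=p$, the two terms in (C1) differ by the shift $i\to i\pm1$. Moving this shift onto $f$ replaces $f$ by $f(\cdot\pm1/L)-f$, which gains a factor $C/(\mu L)$. ∎
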